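\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Cubic Kronecker sequences and convex domains]{A short proof of the discrepancy bound for cubic Kronecker sequences on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound $cN^{-2/3}\log N$, due to Brandolini, Colzani, Gigante and Travaglini, for the discrepancy of a cubic Kronecker sequence with respect to the intersections of rectangles with a positively curved convex domain. Averaging over a small square replaces the Erd\H{o}s--Tur\'an inequality and the geometry of parallel bodies. A further induction of a few lines removes the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that an integral over the torus $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ is approximated by the mean of the integrand at $N$ points $t(1),\dots,t(N)$. Inequalities of Koksma--Hlawka type bound the error by the product of a variation, which depends only on the integrand, and a discrepancy, which measures how evenly the points are spread. See \cite{KN} for the classical theory.

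The classical variation is usually infinite for a smooth function cut off along a curve. L.~Brandolini, L.~Colzani, G.~Gigante and G.~Travaglini dealt with such integrands by moving the cut-off into the discrepancy. For $s\in(0,1)^2$ and $x\in\mathbb R^2$ put $I(s,x)=[0,s_1]\times[0,s_2]+x+\mathbb Z^2$, and for a bounded Borel set $\Omega\subset\mathbb R^2$ put
\[
D_N=\sup_{s,\,x}\Bigg|\frac1N\sum_{j=1}^N\sum_{m\in\mathbb Z^2}\chi_{I(s,x)\cap\Omega}(t(j)+m)-|I(s,x)\cap\Omega|\Bigg|.
\]
We quote their inequality only as motivation.

\begin{theorem}[\cite{BCGT13}]
Every smooth $\mathbb Z^2$-periodic function $f$ satisfies
\[
\Bigg|\frac1N\sum_{j=1}^N\sum_{m\in\mathbb Z^2}(f\chi_\Omega)(t(j)+m)-\int_\Omega f\Bigg|\le V(f)\,D_N,
\]
where $V(f)=\int_{\mathbb T^2}\big(4|f|+2|\partial_1f|+2|\partial_2f|+|\partial_1\partial_2f|\big)$.
\end{theorem}

For convex $\Omega$, a partly random construction of J.~Beck \cite{Beck} gives $N$ points with $D_N\le cN^{-2/3}\log^4N$. The Kronecker sequences $t(j)=(j\alpha,j\beta)$ are much easier to generate. H.~Niederreiter showed that their discrepancy for axis-parallel rectangles is $O(N^{-1+\varepsilon})$ when $1,\alpha,\beta$ are algebraic and rationally independent (see \cite[Chapter 2, \S3]{KN}). G.~Harman \cite{Harman} obtained $O(N^{-2/3}\log^{2+\varepsilon}N)$ for discs and almost every $(\alpha,\beta)$. Our purpose is to reprove the main result of \cite{BCGT16}.

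\begin{theorem}[\cite{BCGT16}]\label{main}
Let $\alpha,\beta$ be real numbers such that $1,\alpha,\beta$ is a basis over $\mathbb Q$ of a cubic field, and let $t(j)=(j\alpha,j\beta)$. Let $\Omega\subset\mathbb R^2$ be a convex body whose boundary is a $\mathcal C^2$ curve of length $\ell$, with curvature between $\kappa_{\min}>0$ and $\kappa_{\max}$. Then, for all $N\ge2$,
\[
D_N\le cN^{-2/3}\log N,
\]
where $c$ depends only on $\kappa_{\min},\kappa_{\max},\ell,\alpha,\beta$.
\end{theorem}

An admissible pair is $\alpha=2^{1/3}$, $\beta=2^{2/3}$. Our lemmas also give a stronger estimate, which I have not found in the literature.

\begin{theorem}\label{nolog}
Under the same hypotheses, and with the same dependence of the constant, $D_N\le cN^{-2/3}$ for all $N\ge1$.
\end{theorem}

The proof in \cite{BCGT16} applies the Erd\H{o}s--Tur\'an inequality of \cite{CGT} to $K=\Omega\cap I$, with $I$ a rectangle. Besides $\widehat\chi_K$, it has to estimate the Fourier transform of a function of the distance from $\partial K$. This requires the coarea formula, the regularity of the distance function, and a description of the inner and outer parallel curves of $K$, corners included.

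We avoid all of this by enlarging and shrinking $\Omega$ and $I$ \emph{separately}, the first by a dilation. The resulting sets have the same form as $K$, so only one Fourier estimate is needed. That estimate follows from the second derivative test once $K$ is sliced along the coordinate with the larger frequency. No truncation of frequencies is needed either: after averaging over a square, one spacing inequality reduces the whole Fourier series to geometric sums.

The ingredients have earlier sources. Comparing a convex body with smoothed dilates is standard in the lattice point problem studied by E.~Hlawka \cite{Hlawka} and C.~Herz \cite{Herz}. The estimate in Lemma~\ref{fourier} appears in \cite{BCGT16} with a longer proof. The two Diophantine inequalities below are those used in \cite{BCGT16}, and so is the spacing idea, which is credited there to H.~Davenport \cite{Davenport}. Weighted means along Kronecker sequences, which enter the proof of Theorem~\ref{nolog}, go back to C.~Haselgrove \cite{Haselgrove}; see also \cite{CGM}. The authors of \cite{BCGT16} later treated smooth convex bodies in $\mathbb R^d$ \cite{BCGT18}, by means of Diophantine approximation and the Fourier decay of characteristic functions. As I recall it, that chapter also smooths by convolution, and I claim no novelty for this device. Having had only its abstract at hand, I have made the detailed comparison with \cite{BCGT16}.

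The one deep result we quote, as does \cite{BCGT16}, is W.~Schmidt's approximation theorem. Some input of this kind is unavoidable. Indeed, write $\|u\|$ for the distance from $u$ to $\mathbb Z$, and let $\Omega$ be the disc of radius $1/4$ about the origin. If $q\ge4$ is an integer and $N\|q\alpha\|\le1/4$, then no point $t(j)+m$ with $j\le N$ lies in $[\frac1{3q},\frac2{3q}]\times[0,\frac18]\subset\Omega$, so $D_N\ge1/(24q)$. Theorem~\ref{main} therefore implies $\|q\alpha\|\ge c_\varepsilon q^{-3/2-\varepsilon}$, which is Thue's theorem for $\alpha$.

\section{Proofs and auxiliary results}

We write $\theta=(\alpha,\beta)$, $e(u)=e^{2\pi iu}$ and $\widehat f(n)=\int f(z)e(-n\cdot z)\,dz$. For $n\in\mathbb Z^2$ we put $|n|=\max(|n_1|,|n_2|)$ and $\bar n_i=\max(1,|n_i|)$. Rectangles are closed and parallel to the axes. Unless otherwise stated, $c$ denotes positive constants depending only on $\kappa_{\min},\kappa_{\max},\ell,\alpha,\beta$.

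The first lemma uses van der Corput's second derivative test \cite[Lemma 4.4]{Titchmarsh}: if $\Phi$ is real and $\mathcal C^2$ with $|\Phi''|\ge\lambda>0$ in the interior of a bounded interval $J$, then $|\int_Je^{i\Phi}|\le8\lambda^{-1/2}$.

\begin{lemma}\label{fourier}
Let $K$ be the intersection of a rectangle with sides at most $2$ and a convex body with $\mathcal C^2$ boundary of curvature at least $\kappa>0$. Then, with $c$ depending only on $\kappa$,
\[
|\widehat\chi_K(n)|\le c\bigg(\frac1{|n|^{3/2}}+\frac1{\bar n_1\bar n_2}\bigg)\qquad(n\in\mathbb Z^2,\ n\ne0).
\]
\end{lemma}

\begin{proof}
By symmetry assume $|n|=|n_2|$. Let the rectangle be $[a_1,b_1]\times[a_2,b_2]$, and let the lower and upper boundaries of the body be the graphs of $g$ and $h$. The curvature of the graph of $g$ is $g''(1+g'^2)^{-3/2}$, so $g''\ge\kappa$ away from the endpoints. Likewise $h''\le-\kappa$. The set $K$ projects onto an interval $J\subset[a_1,b_1]$, and its section over $u\in J$ is $[G(u),H(u)]$, where $G=\max(g,a_2)$ and $H=\min(h,b_2)$. Integrating over the sections gives
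\[
\widehat\chi_K(n)=\frac1{2\pi in_2}\bigg(\int_Je(-n_1u-n_2G(u))\,du-\int_Je(-n_1u-n_2H(u))\,du\bigg).
\]
Since $g$ is convex, $J$ splits into at most one interval where $G=a_2$ and at most two where $G=g$. The former contributes at most $2/\bar n_1$ to the first integral, by direct integration. Each of the latter contributes at most $8(2\pi\kappa|n_2|)^{-1/2}$, by the second derivative test. The same argument applies to the second integral, because $h$ is concave.
\end{proof}

For a parameter $R\ge2$, define
\[
\rho(a)=\min\Big(1,\frac Ra\Big),\qquad
w(n)=\bigg(\frac1{|n|^{3/2}}+\frac1{\bar n_1\bar n_2}\bigg)\rho(\bar n_1)\rho(\bar n_2)\quad(n\neq0).
\]
The weights $w(n)$ are summable, since $w(n)\le2R^2(\bar n_1\bar n_2)^{-7/4}$.

Fix a square $p+[-r,r]^2\subset\Omega$ with $0<r\le1$. By Blaschke's rolling theorem \cite{Blaschke}, $\Omega$ contains a disc of radius $1/\kappa_{\max}$, so we may take $r=\min(1,1/(2\kappa_{\max}))$. This serves only to control the dependence of the constants.

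\begin{lemma}\label{sandwich}
Let $I$ be a rectangle with sides at most $1$, let $K=\Omega\cap I$, and put
\[
F(z)=\sum_{m\in\mathbb Z^2}\chi_K(z+m)-|K|.
\]
For every $R\ge2$ there are continuous functions $F^\pm$ on $\mathbb T^2$ such that $F^-\le F\le F^+$ everywhere and
\[
|\widehat{F^\pm}(0)|\le c/R,\qquad|\widehat{F^\pm}(n)|\le c\,w(n)\quad(n\ne0).
\]
In particular, $F^\pm$ equal their absolutely convergent Fourier series at every point.
\end{lemma}

\begin{proof}
Let $\delta=r/R$ and $Q=[-\delta,\delta]^2$. Obtain $I^+$ and $I^-$ by moving each side of $I$ a distance $\delta$ outwards and inwards, respectively; $I^-$ may be empty. Set
\[
\Omega^\pm=p+(1\pm R^{-1})(\Omega-p),\qquad K^\pm=\Omega^\pm\cap I^\pm.
\]
Since $Q\subset R^{-1}(\Omega-p)$, convexity gives $\Omega^-+Q\subset\Omega$ and $\Omega+Q\subset\Omega^+$. The same inclusions hold for the rectangles, so $K^-+Q\subset K$ and $K+Q\subset K^+$. With $\varphi=\chi_Q/|Q|$ it follows that $\chi_{K^-}*\varphi\le\chi_K\le\chi_{K^+}*\varphi$. Hence $F$ lies between the continuous functions
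\[
F^\pm(z)=\sum_{m\in\mathbb Z^2}(\chi_{K^\pm}*\varphi)(z+m)-|K|.
\]
Their means are $|K^\pm|-|K|$, and these are bounded in absolute value by
\[
|\Omega^+\setminus\Omega^-|+|I^+\setminus I^-|\le4|\Omega|/R+16\delta\le c/R.
\]
Their other Fourier coefficients are $\widehat\chi_{K^\pm}(n)\widehat\varphi(n)$. Lemma~\ref{fourier} applies to $K^\pm$ with $\kappa=2\kappa_{\min}/3$, and
\[
|\widehat\varphi(n)|=\prod_{i=1}^2\bigg|\frac{\sin(2\pi\delta n_i)}{2\pi\delta n_i}\bigg|\le c\,\rho(\bar n_1)\rho(\bar n_2),
\]
where a factor with $n_i=0$ is read as $1$.
\end{proof}

The hypothesis on $\theta$ enters through two inequalities, valid for all $n\in\mathbb Z^2\setminus\{0\}$:
\begin{equation}\label{dioph}
\|n\cdot\theta\|^{-1}\le c\,|n|^2,\qquad\|n\cdot\theta\|^{-1}\le c\,(\bar n_1\bar n_2)^{5/4}.
\end{equation}
For the first, fix an integer $d\ge1$ such that $d\alpha$ and $d\beta$ are algebraic integers, and let $k$ be the integer nearest to $n\cdot\theta$. The nonzero algebraic integer $d(n\cdot\theta-k)$ has norm of modulus at least $1$, while its other two conjugates have modulus at most $c|n|$.

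The second comes from Schmidt's theorem \cite{Schmidt}: if $1,\alpha_1,\dots,\alpha_k$ are real algebraic numbers, linearly independent over $\mathbb Q$, and $\varepsilon>0$, then only finitely many $k$-tuples of nonzero integers satisfy
\[
|n_1\cdots n_k|^{1+\varepsilon}\,\|n_1\alpha_1+\dots+n_k\alpha_k\|<1.
\]
We take $\varepsilon=1/4$, with $k=2$ when $n_1n_2\ne0$ and $k=1$ otherwise.

\begin{lemma}\label{sum}
If $W$ is nonnegative and nonincreasing on $(0,1]$, then
\[
\sum_{n\ne0}w(n)\,W(\|n\cdot\theta\|)\le cR^{1/2}\int_0^1W(u)\,du.
\]
\end{lemma}

\begin{proof}
Write $M=\int_0^1W$. For $A,B\ge1$, let $\Sigma(A,B)$ be the sum of $W(\|n\cdot\theta\|)$ over the nonzero $n$ in the box $|n_1|\le A$, $|n_2|\le B$. Reduce the numbers $n\cdot\theta$ from this box, including $0$, modulo $1$ to $(-1/2,1/2]$, and let $\eta>0$ be the least distance between two of them. The $k$th of these numbers on either side of $0$ has modulus at least $k\eta$, so
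\[
\Sigma(A,B)\le2\sum_{1\le k\le1/(2\eta)}W(k\eta)\le2M/\eta.
\]
Applying \eqref{dioph} to the differences of points of the box bounds $1/\eta$, and gives
\[
\Sigma(A,A)\le cMA^2,\qquad\Sigma(A,B)\le cM(AB)^{5/4}.
\]
In the first term of $w(n)$ use $\rho(\bar n_1)\rho(\bar n_2)\le\rho(|n|)$ and round $|n|$ up to a power of two. In the second, round up $\bar n_1$ and $\bar n_2$. With $A$ and $B$ running over $1,2,4,\dots$, the sum in the statement is then at most
\begin{multline*}
c\sum_A\frac{\rho(A)}{A^{3/2}}\,\Sigma(A,A)+c\sum_{A,B}\frac{\rho(A)\rho(B)}{AB}\,\Sigma(A,B)\\
\le cM\sum_AA^{1/2}\rho(A)+cM\Big(\sum_AA^{1/4}\rho(A)\Big)^2\le cMR^{1/2}.
\end{multline*}
For the last step, split $\sum_AA^\sigma\rho(A)$, where $\sigma=1/2$ or $1/4$, at $A=R$. This leaves two geometric sums, each at most $cR^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The rectangles that make up $I(s,x)$ are disjoint, and at most $(\ell+2)^2$ of them meet $\Omega$. It therefore suffices to prove $|\sum_{j=1}^NF(j\theta)|\le cN^{1/3}\log N$ for every $F$ as in Lemma~\ref{sandwich}. This sum lies between the two numbers
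\[
\sum_{j=1}^NF^\pm(j\theta)=N\widehat{F^\pm}(0)+\sum_{n\ne0}\widehat{F^\pm}(n)\sum_{j=1}^Ne(jn\cdot\theta).
\]
The inner geometric sum has modulus at most $W(\|n\cdot\theta\|)$, where $W(u)=\min(N,1/u)$ and $\int_0^1W=1+\log N$. By Lemmas \ref{sandwich} and \ref{sum},
\[
\Bigg|\sum_{j=1}^NF(j\theta)\Bigg|\le c\,\frac NR+cR^{1/2}(1+\log N).
\]
The choice $R=2N^{2/3}$ completes the proof.
\end{proof}

The logarithm arose only from the sharp cut-off $1\le j\le N$. To remove it, we average over shifts of this range and control the change by induction.

\begin{proof}[Proof of Theorem \ref{nolog}]
With $F$ as before, put
\[
S_N(z)=\sum_{j=1}^NF(z+j\theta),\qquad E(N)=\sup_z|S_N(z)|,
\]
so that $E(0)=0$. It suffices to prove $E(N)\le cN^{1/3}$. For $N\ge1$ let $L=\lceil N/27\rceil$ and
\[
T(z)=\frac1L\sum_{k=0}^{L-1}S_N(z+k\theta).
\]
This is a combination of values of $F$ with nonnegative weights of total mass $N$, so it lies between the same combinations of values of $F^\pm$. Expand these in Fourier series as above. The exponential sum attached to $n\ne0$ now satisfies
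\[
\Bigg|\frac1L\sum_{k=0}^{L-1}e(kn\cdot\theta)\sum_{j=1}^Ne(jn\cdot\theta)\Bigg|\le W(\|n\cdot\theta\|),\qquad W(u)=\min\Big(N,\frac1{Lu^2}\Big),
\]
and $\int_0^1W\le2\sqrt{N/L}\le2\sqrt{27}$. Lemmas \ref{sandwich} and \ref{sum}, with $R=2N^{2/3}$, give $|T(z)|\le c_0N^{1/3}$ for all $z$, where $c_0$ depends only on $\kappa_{\min},\kappa_{\max},\ell,\alpha,\beta$.

On the other hand, $S_N(z)-S_N(z+k\theta)=S_k(z)-S_k(z+N\theta)$ has modulus at most $2E(k)$. Averaging over $0\le k\le L-1$, we obtain
\[
E(N)\le c_0N^{1/3}+2\max_{0\le k<N/27}E(k).
\]
If $E(k)\le3c_0k^{1/3}$ for all $k<N$, the right-hand side is at most $c_0N^{1/3}+6c_0(N/27)^{1/3}=3c_0N^{1/3}$. By induction, $E(N)\le3c_0N^{1/3}$ for every $N$.
\end{proof}

\end{document}
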